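\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{remarks}[remark]{Remarks}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Optimal spectral filtering by $\delta'$ traps]{On the optimal spectral filtering by Neumann waveguides with $\delta'$ traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which spectra are compatible with a given static conductance $\tau$ of a Neumann waveguide containing an array of $\delta'$ traps. For every array, periodic or not, the slope at the origin of the Martin function of the spectrum is at most $\tau^{-1/2}$. There is no other restriction: every closed set obeying this inequality is a limit of spectra of narrow periodic guides whose conductances tend to $\tau$. In particular, the gaps $(\alpha_j,\beta_j)$ satisfy $\sum_j\log^2(\beta_j/\alpha_j)\le 16(\tau^{-1/2}-1)$, and the constant is optimal. The inequality extends to elliptic operators with measurable coefficients in any dimension.
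\end{abstract}

\keywords{periodic waveguides, $\delta'$ interaction, spectral gaps, Martin function, effective mass, inverse spectral problem}

\maketitle

\section{Introduction}

An array of traps bounded by a $\delta'$ interaction \cite{AGHH05,BLL13} turns a straight Neumann waveguide into a spectral filter. Exner and Khrabustovskyi \cite{EK15} proved that a periodic array in a narrow guide opens a gap whose edges are fixed by the volume and the surface area of a trap. Related constructions approximate any finite family of gaps \cite{EK18,K14}, and on periodic graphs such a family can be attained exactly \cite{KM26}. These results do not say what a filter must cost. A guide cut into almost isolated pieces has wide gaps, but it also obstructs the long waves it should transmit. We therefore ask which sets can be the spectrum of a guide with a given static conductance, and we answer this question up to taking closures. There is exactly one restriction, an inequality between the conductance and a potential-theoretic characteristic of the spectrum. The traps which come close to equality are long thin shells, and they perform much better than the resonators of \cite{EK15}.

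The inequality is not specific to traps. For any periodic medium it bounds all the gaps at once by the homogenized tensor, or by the effective mass. This is of interest also at high energies. Smooth periodic Schr\"odinger operators in dimension at least two have finitely many gaps \cite{P08}, while operators with measurable coefficients may have infinitely many \cite{AGQ26}. We show that the relative widths of the gaps are nevertheless always square summable.

The closest earlier results are one-dimensional. For Hill's operator the quasimomentum is a conformal map whose imaginary part is the Martin function of the spectrum \cite{MO75}; we use this theorem in our construction. It yields relations between effective masses and gap lengths \cite{KK95}, with versions for matrix potentials \cite{CK06}. For non-periodic potentials on a half-line the Martin function bounds the growth of solutions from below \cite{EL20}. These works rely on the transfer matrix of an ordinary differential equation. In the engineering literature, a bound on the product of bandwidth and attenuation was derived from the Kramers--Kronig relations for a Bloch refractive index \cite{SGS13}. Our inequality also expresses causality, but it involves only the spectrum as a set and requires no Bloch wave. Its proof combines the weights of Combes and Thomas \cite{CT73}, the idea that the shape of the spectrum controls the decay of the resolvent (cf.\ \cite{DMS84}), and Moser's logarithmic test function \cite{M61}. To our knowledge, the inequality for partial differential operators and its converse are new.

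\section{Setting of the problem and main results}

Let $n\ge2$, write $x=(x',x_n)\in\R^{n-1}\times\R$, and fix a bounded Lipschitz domain $\omega\subset\R^{n-1}$. An \emph{array} consists of
\begin{itemize}
\item a number $\eps>0$, which defines the cylinder $\Omega=\eps\omega\times\R$;
\item a family of bounded Lipschitz domains, the \emph{traps}, whose closures are pairwise disjoint and lie in $\Omega$, and of which only finitely many meet any bounded set;
\item a coupling constant $a>0$.
\end{itemize}
Let $\Gamma$ be the union of the trap boundaries, and let $[u]=u_+-u_-$ be the difference of the exterior and interior traces of $u$ on $\Gamma$. The form
\begin{equation}\label{eta}
\eta[u,v]=\int_{\Omega\setminus\Gamma}\nabla u\cdot\nabla\bar v\,\D x+a\int_\Gamma[u]\,\overline{[v]}\,\D s
\end{equation}
is closed on $\dom\eta=\{u\in H^1(\Omega\setminus\Gamma):[u]\in L_2(\Gamma)\}$. The associated self-adjoint operator $\A$ in $L_2(\Omega)$ satisfies $0\in\sigma(\A)\subset[0,\infty)$. We write $\eta[u]=\eta[u,u]$, also for functions that belong to $H^1(\Omega\setminus\Gamma)$ only on bounded sets. The array is \emph{periodic} if it is invariant under a shift by $Te_n$, $T>0$. Then $Y=\eps\omega\times(0,T)$ is the period cell and $\eta_Y$ is the energy per period.

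The conductance of a segment of length $s$ and the \emph{relative conductance} of the guide are
\begin{gather}
\Cc(s)=\inf\{\eta[W]:\ W=1\text{ for }x_n<0,\ W=0\text{ for }x_n>s\},\label{Cs}\\
\tau=\tau(\A)=\limsup_{s\to\infty}\frac{s\,\Cc(s)}{|\eps\omega|}\in[0,1].\label{tau}
\end{gather}
The empty guide has $\tau=1$. For a periodic array $\tau$ is the homogenized coefficient (see Lemma~\ref{lm:cell}),
\begin{equation}\label{cell}
\tau=|Y|^{-1}\inf\{\eta_Y[U]:\ U(x+Te_n)=U(x)+T\},
\end{equation}
so that $\sqrt\tau$ is the speed of long waves.

Next we attach a number to each closed set $\Sigma\subset[0,\infty)$ containing $0$. Put $D_\Sigma=\{z\in\mathbb C:z^2\notin\Sigma\}$. Let $M_\Sigma$ be the infimum of all superharmonic functions on $D_\Sigma$ that majorize $|\Im z|$, with $M_\Sigma=\infty$ if there are none. When finite, $M_\Sigma$ is the symmetric Martin function of Akhiezer and Levin; see \cite{EY12}. We define
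\begin{equation}\label{m}
m(\Sigma)=\sup_{t>0}\frac{M_\Sigma(it)}{t}\in[1,\infty].
\end{equation}
This number is explicit for a \emph{finite-gap} set $\Sigma=[0,\infty)\setminus\bigcup_{j=1}^g(\alpha_j,\beta_j)$, where $0<\alpha_1<\beta_1<\dots<\beta_g<\infty$. By Lemma~\ref{lm:fg},
\begin{equation}\label{mfg}
m(\Sigma)=\prod_{j=1}^g\frac{\gamma_j}{\sqrt{\alpha_j\beta_j}},
\end{equation}
where the numbers $\gamma_j\in(\alpha_j,\beta_j)$ are determined by
\begin{equation}\label{gamma}
\int_{\sqrt{\alpha_j}}^{\sqrt{\beta_j}}\prod_{l=1}^g\frac{z^2-\gamma_l}{\sqrt{|(z^2-\alpha_l)(z^2-\beta_l)|}}\,\D z=0,\qquad j=1,\dots,g.
\end{equation}
For a single gap this gives
\begin{equation}\label{one}
m(\Sigma)=\sqrt{\beta/\alpha}\;\mathbf E/\mathbf K,
\end{equation}
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $\sqrt{1-\alpha/\beta}$.

Our first result is the restriction announced above. We use the convention $0^{-1/2}=\infty$.

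\begin{theorem}\label{th1}
For every array,
\begin{equation}\label{main}
m(\sigma(\A))\le\tau(\A)^{-1/2}.
\end{equation}
In particular, any finite or countable family of disjoint intervals $(\alpha_j,\beta_j)\subset(0,\infty)$ free of the spectrum satisfies
\begin{equation}\label{sum}
\sum_j\log^2\frac{\beta_j}{\alpha_j}\le16\big(\tau(\A)^{-1/2}-1\big).
\end{equation}
\end{theorem}

The second result says that nothing else is forbidden. We write $\Sigma_j\to\Sigma$ if $\dist(\lambda,\Sigma_j)\to\dist(\lambda,\Sigma)$ for every $\lambda\ge0$. This convergence is metrizable.

\begin{theorem}\label{th2}
Let $\omega$ be star-shaped with respect to a ball, for instance convex. Let $\Sigma\subset[0,\infty)$ be closed, $0\in\Sigma$, and let $\tau\in[0,1]$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $m(\Sigma)\le\tau^{-1/2}$;
\item[(ii)] there are arrays such that $\sigma(\A_j)\to\Sigma$ and $\tau(\A_j)\to\tau$;
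\item[(iii)] there are periodic arrays with the same property and with $\eps_j\to0$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(a) The two theorems solve the optimal filtering problem. If $\Sigma$ is a finite-gap set, then \emph{the supremum of $\tau(\A)$ over all arrays with $\sigma(\A)\subset\Sigma$ equals $m(\Sigma)^{-2}$}. The upper bound follows from \eqref{main} and Lemma~\ref{lm:m}(a). For the lower bound, apply Theorem~\ref{th2} to slightly wider gaps and use the continuity of \eqref{mfg}. As $\beta/\alpha\to1$, formula \eqref{one} gives $m(\Sigma)-1\sim\frac1{16}\log^2(\beta/\alpha)$. Hence the constant in \eqref{sum} cannot be lowered.

\smallskip\noindent
(b) In \cite{EK15} the limiting gap $(\alpha,\beta)$ is such that $\alpha/\beta$ is the volume fraction left outside the traps. Inserting into \eqref{cell} a function equal to $x_n$ outside a trap and constant inside it gives $\tau\le\alpha/\beta+\mathcal O(\eps^2)$ for those arrays. The optimum is $(\alpha/\beta)(\mathbf K/\mathbf E)^2$. For a narrow gap the unavoidable loss $1-\tau$ is thus quadratic in the relative width, whereas for those arrays it is at least linear. For example, a gap with $\sqrt{\beta/\alpha}=1.1$ costs them at least $17\%$ of the conductance, while the optimal loss is below $0.5\%$.

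\smallskip\noindent
(c) Theorem~\ref{th2} describes a closure. We do not claim that $\Sigma$ itself is attained.
\end{remarks}

To state the last result we consider more general \emph{media}. Let $\Omega\subset\R^n$ be a domain containing a family of traps as above, possibly empty. Let $b$ be a real symmetric matrix function and $\rho$ a scalar function, both measurable, bounded and uniformly positive. Now $\A$ is the operator in $L_2(\Omega,\rho\,\D x)$ associated with
\begin{equation}\label{etagen}
\eta[u,v]=\int_{\Omega\setminus\Gamma}b\nabla u\cdot\nabla\bar v\,\D x+a\int_\Gamma[u]\,\overline{[v]}\,\D s .
\end{equation}
Let $c$ be a bound for the wave speed, that is, $b\le c^2\rho I$ almost everywhere.

\begin{theorem}\label{th3}
\textup{(i)} Let $\Omega$ be a Lipschitz domain, and let the medium be invariant under a lattice $\Lambda$ of rank $d\in\{1,\dots,n\}$ with a bounded period cell $Y$. For a unit vector $e$ in the span of $\Lambda$ put
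\[
\tau(e)=\Big(\int_Y\rho\,\D x\Big)^{-1}\inf\{\eta_Y[U]:\ U-e\cdot x\text{ is $\Lambda$-periodic}\}.
\]
Then $m(\sigma(\A))\le c\,\tau(e)^{-1/2}$.

\textup{(ii)} Let $\Omega=\R^n$, $\Gamma=\varnothing$, $b\ge b_-I$ and $\rho\le\rho_+$, with no periodicity assumed. Then $m(\sigma(\A))\le c\,(\rho_+/b_-)^{1/2}$.

In both cases \eqref{sum} holds with $\tau(\A)^{-1/2}$ replaced by the respective bound.
\end{theorem}

\begin{remark}
Part (i) covers $-\Delta+V$ in $\R^n$ with a bounded real periodic potential. If $\psi$ is the positive periodic ground state and $\lambda_0$ its energy, take $b=\psi^2I$, $\rho=\psi^2$ and $c=1$. Then $1/\tau(e)$ is the effective mass at the bottom of the spectrum, in units of the free mass. Hence in every dimension and every direction this mass is at least $m(\sigma(-\Delta+V)-\lambda_0)^2$. We make no claim about the sharpness of the constant in (ii).
\end{remark}

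We prove Theorems~\ref{th1} and~\ref{th3} in Section~\ref{sec:bound} and Theorem~\ref{th2} in Section~\ref{sec:conv}. Each proof is outlined once its notation is available.

\section{Proof of Theorems \ref{th1} and \ref{th3}}\label{sec:bound}

The letter $C$ stands for constants independent of the parameter that is being sent to a limit. We work with the general form \eqref{etagen}, and we also allow $\Omega$ to lie in a quotient of $\R^n$ by a discrete group of translations. Norms and inner products carry the weight $\rho$. Two kinds of media will occur.
\begin{itemize}
\item A \emph{guide} is a medium on which $x_n$ is defined, the slabs $\{s<x_n<s+1\}$ are bounded sets of uniformly bounded volume, and $V(s)=\int_{0<x_n<s}\rho\,\D x\to\infty$ as $s\to\infty$. Here we put $r=|x_n|$ and
\begin{equation}\label{taugen}
\tau=\limsup_{s\to\infty}\frac{s^2\,\Cc(s)}{V(s)},
\end{equation}
with $\Cc$ given by \eqref{Cs}. For arrays this agrees with \eqref{tau}.
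\item For the medium of Theorem~\ref{th3}(ii) we put $r=|x|$.
\end{itemize}
We abbreviate $M=M_{\sigma(\A)}$ and $D=D_{\sigma(\A)}$.

\begin{remark}
The proof compares two estimates for a solution of $(\A+t^2)u=0$ outside a bounded set. Lemma~\ref{lm:decay} shows that $u$ decays at the exponential rate $M(it)/c$ or faster, so that gaps anywhere in the spectrum accelerate the decay at negative energies. Lemma~\ref{lm:log} shows that $\log u$ has mean energy density at most $t^2$. A good conductor cannot sustain a large drop of $\log u$ with so little energy, and this bounds the rate by $t/\sqrt\tau$.
\end{remark}

We begin with the elementary properties of \eqref{m}.

\begin{lemma}\label{lm:m}
\textup{(a)} If $\Sigma\subset\Sigma'$, then $m(\Sigma)\ge m(\Sigma')$.

\textup{(b)} If $m(\Sigma)<\infty$, then $M_\Sigma$ is harmonic in $D_\Sigma$ and $M_\Sigma(it)/t$ is non-increasing in $t>0$. Moreover, for disjoint intervals $(\alpha_j,\beta_j)\subset(0,\infty)\setminus\Sigma$,
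\begin{equation}\label{mlow}
m(\Sigma)\ge1+\frac1{16}\sum_j\log^2\frac{\beta_j}{\alpha_j}.
\end{equation}
\end{lemma}

\begin{proof}
A majorant on $D_\Sigma$ restricts to one on $D_{\Sigma'}$, which gives (a).

In (b), $M_\Sigma$ is the least harmonic majorant of the subharmonic function $|\Im z|$; see \cite[Sec.~4.5]{R95}. It is invariant under $z\mapsto-z$ and $z\mapsto\bar z$. The Poisson representation in the upper half-plane gives
\[
\frac{M_\Sigma(it)}t=c_0+\frac1\pi\int_\R\frac{\D\mu(\xi)}{\xi^2+t^2},
\]
where $c_0\ge1$, $\mu\ge0$, and $\D\mu=M_\Sigma(\xi)\,\D\xi$ on $D_\Sigma\cap\R$. This proves the monotonicity.

It suffices to prove \eqref{mlow} for intervals with $0<\alpha_j<\beta_j<\infty$. Put $z_-=\sqrt{\alpha_j}$ and $z_+=\sqrt{\beta_j}$. The function $H(z)=\Re\sqrt{(z-z_-)(z_+-z)}$ is harmonic in $(\mathbb C\setminus\R)\cup(z_-,z_+)$, and $H-|\Im z|$ tends to zero at the boundary of this domain and at infinity. By the maximum principle $H\le M_\Sigma$ there. Hence the intervals $\pm(z_-,z_+)$ contribute to $m(\Sigma)$ at least
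\[
\frac2\pi\int_{z_-}^{z_+}\frac{\sqrt{(\xi-z_-)(z_+-\xi)}}{\xi^2}\,\D\xi=\frac{z_-+z_+}{\sqrt{z_-z_+}}-2=4\sinh^2\Big(\frac18\log\frac{\beta_j}{\alpha_j}\Big).
\]
Since $\sinh\xi\ge\xi$ for $\xi\ge0$, summing over $j$ gives \eqref{mlow}.
\end{proof}

The next lemma is a Combes--Thomas estimate in which the whole spectrum enters.

\begin{lemma}\label{lm:decay}
Let $z_0\in D$, and let $u\in\dom\eta$ satisfy $\eta[u,v]=z_0^2(u,v)$ for all $v\in\dom\eta$ vanishing on $\{r<1\}$. Then
\[
\limsup_{s\to\infty}\frac1s\log\|u\|_{L_2(r>s)}\le-\frac{M(z_0)}c .
\]
\end{lemma}

\begin{proof}
The antilinear functional $f(v)=\eta[u,v]-z_0^2(u,v)$ is bounded on $\dom\eta$ and depends only on the restriction of $v$ to $\{r<1\}$. For $z\in D$ let $u_z\in\dom\eta$ be the solution of
\[
\eta[u_z,v]-z^2(u_z,v)=f(v),\qquad v\in\dom\eta .
\]
It is holomorphic and even in $z$, and $u_{z_0}=u$.

Let $z=\xi+it$ and $0<y<t$. For $R>0$ put $\phi=(y/c)\min\{(r-1)_+,R\}$ and $v=e^\phi u_z$. The test function $e^{2\phi}u_z$ coincides with $u_z$ on $\{r<1\}$, and $\phi$ has no jump on $\Gamma$. Therefore
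\[
\eta[v]-Q+2iJ-z^2\|v\|^2=f(u_z),
\]
where
\[
Q=\int|v|^2\,b\nabla\phi\cdot\nabla\phi\,\D x,\qquad J=\Im\int\bar v\,b\nabla v\cdot\nabla\phi\,\D x .
\]
Here $Q\le y^2\|v\|^2$ and $|J|\le y\,\eta[v]^{1/2}\|v\|$. We multiply the identity by $t+i\xi$ and take the real part. Since $-z^2=(t-i\xi)^2$, we obtain
\begin{align*}
|z|\,|f(u_z)|&\ge t\,\eta[v]-2|\xi|y\,\eta[v]^{1/2}\|v\|+t(\xi^2+t^2-y^2)\|v\|^2\\
&\ge t(t^2-y^2)\|v\|^2 .
\end{align*}
Letting $R\to\infty$ shows that $e^{yr/c}u_z\in L_2$ for every $y<|\Im z|$.

For $s\in\mathbb N$ the functions $F_s(z)=s^{-1}\log\|u_z\|_{L_2(r>s)}$ are subharmonic in $D$, where we admit the constant $-\infty$. They are locally uniformly bounded from above. Put $F=\limsup_sF_s$. By the Brelot--Cartan theorem \cite[Sec.~3.4]{R95}, the upper semicontinuous regularization $F^*\ge F$ is subharmonic and equals $F$ almost everywhere. We have just shown that $F\le-|\Im z|/c$ off the real axis. The sub-mean inequality on small discs then gives $F^*\le-|\Im z|/c$ everywhere in $D$.

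Thus $-cF^*$ is a superharmonic majorant of $|\Im z|$, or is identically $+\infty$, on each component of $D$. Hence $M\le-cF^*\le-cF$. Since $\|u\|_{L_2(r>s)}$ is monotone in $s$, the restriction to integer $s$ is immaterial.
\end{proof}

For a real Lipschitz function $\chi$ we denote by $\eta_\chi[w]$ the energy $\eta[w]$ with the weight $\chi^2$ inserted in both integrals.

\begin{lemma}\label{lm:log}
Let $t>0$ and $0<y<M(it)/c$. For every sufficiently large $s$ there is a real function $w\in\dom\eta$ such that
\begin{enumerate}
\item[(a)] $w$ equals a constant $w_0\ge ys$ on $\{r<1\}$;
\item[(b)] $\|w\|_{L_2(r>s-1)}\le1$;
\item[(c)] $\eta_\chi[w]^{1/2}\le t\|\chi\|+2\eta[\chi]^{1/2}$ for every real Lipschitz $\chi$ with bounded support.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ minimize $\eta[u]+t^2\|u\|^2$ among real functions with $u\ge1$ on $\{r<1\}$. Truncation increases neither term, so $0\le u\le1$, and $u=1$ on $\{r<1\}$. Moreover,
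\begin{equation}\label{super}
\eta[u,v]+t^2(u,v)\ge0\qquad\text{for }0\le v\in\dom\eta,
\end{equation}
and the left-hand side is zero for every $v$ vanishing on $\{r<1\}$. By Lemma~\ref{lm:decay} with $z_0=it$, we have $\|u\|_{L_2(r>s-1)}\le e^{-ys}$ for large $s$.

Put $w=\log(1+e^{ys}u)$. Then (a) holds, and (b) follows from $0\le w\le e^{ys}u$. To prove (c), insert $v=\chi^2/(u+e^{-ys})$ into \eqref{super}. On $\Gamma$ we use the inequality $(\xi_1-\xi_2)^2/(\xi_1\xi_2)\ge\log^2(\xi_1/\xi_2)$ with $\xi_{1,2}=u_\pm+e^{-ys}$. This gives
\[
\eta_\chi[w]\le2\int\chi\,b\nabla w\cdot\nabla\chi\,\D x+t^2\|\chi\|^2\le2\eta_\chi[w]^{1/2}\eta[\chi]^{1/2}+t^2\|\chi\|^2,
\]
which implies (c).
\end{proof}

\begin{lemma}\label{lm:guide}
Every guide satisfies $m(\sigma(\A))\le c\,\tau^{-1/2}$.
\end{lemma}

\begin{proof}
Take $t$, $y$, $s$ and $w$ as in Lemma~\ref{lm:log}. Let $\chi(x_n)$ be the piecewise linear function equal to $1$ on $[0,s]$ and to $0$ outside $[-1,s+1]$. Then $\|\chi\|^2\le V(s)+C$ and $\eta[\chi]\le C$, so that
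\[
\eta_\chi[w]^{1/2}\le tV(s)^{1/2}+C.
\]
Define $W=w_0$ for $x_n\le0$ and $W=\min\{1,(s-x_n)_+\}\,w$ for $x_n>0$. By (a), $W/w_0$ is admissible in \eqref{Cs}. By (b), $\eta[W]^{1/2}\le\eta_\chi[w]^{1/2}+C$. Consequently,
\[
ys\,\Cc(s)^{1/2}\le\eta[W]^{1/2}\le tV(s)^{1/2}+C .
\]
Dividing by $V(s)^{1/2}$ and letting $s\to\infty$, we find $y\sqrt\tau\le t$. Since $y<M(it)/c$ and $t>0$ were arbitrary, the lemma follows.
\end{proof}

It remains to identify $\tau$ in the periodic case.

\begin{lemma}\label{lm:cell}
Let a guide be invariant under a translation by a vector $\ell$ with $\ell_n=T>0$. Then
\[
\tau=V(T)^{-1}\inf\{\eta_Y[U]:\ U(x+\ell)=U(x)+T\}.
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $\tau_0$, and note that $V(s)\sim(s/T)V(T)$. Given $W$ admissible in \eqref{Cs}, put
\[
U(x)=T\sum_{j\ge0}\big(1-W(x-j\ell)\big)-T\sum_{j<0}W(x-j\ell).
\]
The sums are locally finite, and $U(x+\ell)=U(x)+T$. At each point at most $s/T+1$ terms have a non-zero gradient or jump. The Cauchy--Schwarz inequality therefore gives $\eta_Y[U]\le T^2(s/T+1)\eta[W]$, whence $\tau_0\le\tau$.

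Conversely, let $U$ be admissible in the cell problem. Let $\theta(x_n)$ be the piecewise linear function equal to $1$ on $[1,s-1]$ and to $0$ outside $[0,s]$. On $\{0<x_n<s\}$ put $W=1-s^{-1}\big(x_n+\theta(U-x_n)\big)$, and extend it by $1$ and $0$. Then $s^2\eta[W]\le(s/T)\eta_Y[U]+C$, whence $\tau\le\tau_0$.
\end{proof}

We can now finish both proofs. Inequality \eqref{main} is Lemma~\ref{lm:guide} with $b=I$ and $\rho=c=1$. Inequality \eqref{sum} and its analogues in Theorem~\ref{th3} follow from the respective bounds on $m$ and \eqref{mlow}.

For Theorem~\ref{th3}(i), suppose first that $e$ is parallel to a vector of the dual lattice, and choose coordinates with $e=e_n$. Then $\Lambda\cap e^\perp$ has rank $d-1$, and the quotient of the medium by it is a periodic guide. By Lemma~\ref{lm:cell} its relative conductance is $\tau(e)$. By the Floquet--Bloch decomposition \cite{Ku16}, its spectrum is the union of the spectra of those fibres of $\A$ whose quasimomenta are parallel to $e$. It is therefore contained in $\sigma(\A)$, and the claim follows from Lemmata~\ref{lm:guide} and~\ref{lm:m}(a). Such directions are dense and $\tau(e)$ is a quadratic form in $e$, so the claim holds for every $e$.

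For Theorem~\ref{th3}(ii), take $t$, $y$, $s$ and $w$ as in Lemma~\ref{lm:log}, and put
\[
\chi=\min\{1,r^{(1-n)/2}\}\,\min\{1,(s+1-r)_+\}.
\]
Then $\|\chi\|^2\le\rho_+|\mathbb S^{n-1}|(s+1)$ and $\eta[\chi]\le C$. Let $\tilde w(r)$ be the mean of $w$ over the sphere of radius $r$. By (c),
\[
\Big(\int_1^s|\tilde w'|^2\,\D r\Big)^{1/2}\le\Big(\frac{\eta_\chi[w]}{b_-|\mathbb S^{n-1}|}\Big)^{1/2}\le t\Big(\frac{\rho_+s}{b_-}\Big)^{1/2}+C .
\]
By (a) we have $\tilde w(1)\ge ys$, and by (b) we have $\tilde w(r)\le C$ for some $r\in(s-1,s)$. The Cauchy--Schwarz inequality yields $ys-C\le ts(\rho_+/b_-)^{1/2}+C\sqrt s$. Hence $y\le t(\rho_+/b_-)^{1/2}$, which is the required bound. Theorems~\ref{th1} and~\ref{th3} are proved.

\section{Proof of Theorem \ref{th2}}\label{sec:conv}

We may assume that $\omega$ is star-shaped with respect to a ball centred at the origin. Then $\omega=\{p<1\}$, where $p$ is Lipschitz, positively homogeneous of degree one, and positive away from the origin.

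For a smooth positive $T$-periodic function $A$ on $\R$ we denote by $\langle A\rangle$ its mean value, and we put
\[
\Ll_A=-\frac1A\frac{\D}{\D x_n}A\frac{\D}{\D x_n}\quad\text{in }L_2(\R,A\,\D x_n),\qquad\tau_A=\frac1{\langle A\rangle\langle A^{-1}\rangle}.
\]
This operator describes a thin channel with cross-sectional area proportional to $A$. For an integer $N\ge2$ and $i=1,\dots,N$ define
\[
A_i(s)=\frac{A(s+iT/N)}{\sum_{l=1}^NA(s+lT/N)},\qquad r_i=(A_1+\dots+A_i)^{1/(n-1)} .
\]
Then $0<r_1<\dots<r_N=1$. We introduce the following subsets of $\Omega=\eps\omega\times\R$:
\begin{itemize}
\item the walls $K=\bigcup_{i<N}\{p(x')=\eps r_i(x_n)\}$, which divide $\Omega$ into $N$ nested channels with cross-sectional areas $|\eps\omega|A_i(x_n)$;
\item the slotted walls $K^\delta=K\cap\{\dist(x_n,T\Z)\ge\delta\}$, where $0<\delta<T/2$;
\item the shells $B^h=\bigcup_{i<N}\{0<p(x')-\eps r_i(x_n)<h\varphi(x_n)\}$, where $h>0$ is small and $\varphi(s)=(\dist(s,T\Z)-\delta)_+$.
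\end{itemize}
For $n=2$ each channel but the innermost one has two components, both of width proportional to $A_i$. This affects only multiplicities below.

To a periodic array we attach the pair $(\sigma(\A),\tau(\A))$. We do the same for the Neumann Laplacian in a $T$-periodic open subset of $\Omega$, defining $\tau$ by \eqref{cell}. In all the cases below the form domain on a period cell is compactly embedded in $L_2$. The spectrum is then the union of the ranges of the functions $\lambda_j(k)$, the min-max values of the form on functions with $u(x+Te_n)=e^{ikT}u(x)$. Multiplication by $e^{i(k'-k)x_n}$ shows that
\[
|\lambda_j(k)^{1/2}-\lambda_j(k')^{1/2}|\le|k-k'|.
\]
So pointwise convergence of each $\lambda_j$ is uniform in $k$, and for a fixed period it implies convergence of the spectra.

\begin{remark}
Single channels give equality in \eqref{main}, and Lemma~\ref{lm:hill} shows that they approximate every pair allowed by (i). A straight cylinder has constant cross-section, however, and unused volume would lower $\tau$. We therefore fill the cylinder with $N$ shifted copies of one channel. They have the same spectrum, and the sum of their areas is asymptotically constant (Lemma~\ref{lm:thin}). We then cut slots in the walls between them (Lemma~\ref{lm:slot}) and replace the pieces of the walls by thin closed traps (Lemma~\ref{lm:trap}).
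\end{remark}

We first compute $m$ for a finite-gap set. Conditions \eqref{gamma} form a linear system for the lower coefficients of the monic polynomial $\prod_l(\lambda-\gamma_l)$. A non-zero real polynomial satisfying these conditions changes sign in every gap, so its degree is at least $g$. Hence the system has a unique solution, which depends continuously on the gap edges and has one zero in each gap. In the upper half-plane we set
\[
\Theta(z)=\int_0^z\prod_{l=1}^g\frac{\zeta^2-\gamma_l}{\sqrt{(\zeta^2-\alpha_l)(\zeta^2-\beta_l)}}\,\D\zeta,
\]
where the integrand tends to $1$ at infinity. By the Schwarz--Christoffel formula, $\Theta$ maps the upper half-plane conformally onto the upper half-plane with $2g$ vertical slits removed. The slits have heights $H_j>0$ and start at points $\pm k_j$, where $0<k_1<\dots<k_g$. They are the images of the intervals $\pm(\sqrt{\alpha_j},\sqrt{\beta_j})$. Moreover, $\Theta(z)=z+\mathcal O(1/z)$ at infinity.

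\begin{lemma}\label{lm:fg}
For a finite-gap set $m(\Sigma)=\Theta'(0)$, that is, \eqref{mfg} holds. If $L>\beta_g$, then $m(\Sigma\setminus(L,R))$ is continuous in $R>L$. It tends to $m(\Sigma)$ as $R\downarrow L$ and to infinity as $R\to\infty$.
\end{lemma}

\begin{proof}
Extend $\Im\Theta$ symmetrically to the lower half-plane. Since $\Re\Theta$ is constant on each gap, the extension is harmonic in $D_\Sigma$. The difference $\Im\Theta-|\Im z|$ is non-negative on $\R$, and it tends to zero at $\partial D_\Sigma$ and at infinity. The maximum principle in the half-planes shows that $\Im\Theta$ majorizes $|\Im z|$. The maximum principle in $D_\Sigma$ shows that it lies below every other superharmonic majorant. Thus $M_\Sigma=\Im\Theta$, and $m(\Sigma)=\Theta'(0)$ by the monotonicity in Lemma~\ref{lm:m}(b).

Continuity in $R$ follows from \eqref{mfg}, and the limit $R\to\infty$ from \eqref{mlow}. As $R\downarrow L$, the additional factor in \eqref{mfg} tends to $1$, and the additional factor in \eqref{gamma} tends to $-1$ uniformly on the old gaps. By uniqueness, $\gamma_1,\dots,\gamma_g$ tend to their values for $\Sigma$.
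\end{proof}

We need the following case of the theorem of Marchenko and Ostrovskii \cite{MO75}: \emph{if all the $k_j$ are integer multiples of $\pi/T$, then there is a smooth real $T$-periodic potential $q$ such that $-\D^2/\D x^2+q$ has the discriminant $2\cos\big(T\Theta(\sqrt\lambda)\big)$ and the spectrum $\Sigma$.}

\begin{lemma}\label{lm:hill}
Every pair $(\Sigma,\tau)$ satisfying \textup{(i)} is a limit of pairs $(\sigma(\Ll_A),\tau_A)$.
\end{lemma}

\begin{proof}
For $\nu\in\mathbb N$ let $\Sigma_\nu=\{\lambda\ge0:\dist(\lambda,\Sigma)\le1/\nu\}\cup[\nu,\infty)$. This is a finite-gap set containing $\Sigma$, so $m(\Sigma_\nu)$ is finite and $\tau\le m(\Sigma_\nu)^{-2}$. Choose $\tau_\nu\in(0,m(\Sigma_\nu)^{-2})$ with $\tau_\nu\to\tau$. By Lemma~\ref{lm:fg}, we can remove an interval $(2\nu,R_\nu)$ from $\Sigma_\nu$ so that the value of $m$ becomes $\tau_\nu^{-1/2}$. The resulting sets converge to $\Sigma$. Hence we may assume that $\Sigma$ is a finite-gap set and that $\tau=m(\Sigma)^{-2}$.

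The map $(\alpha_j,\beta_j)_j\mapsto(k_j,H_j)_j$ is continuous on an open subset of $\R^{2g}$. It is injective, because the slit domain determines the normalized conformal map $\Theta$. By invariance of domain it is open. After an arbitrarily small change of the gap edges, and hence of $m$, we may thus assume that all the $k_j/\pi$ are rational.

Take $T$ and $q$ from the theorem quoted above. Let $\psi>0$ be the periodic solution at the bottom $\lambda=0$ of the spectrum, and put $A=\psi^2$. Multiplication by $\psi$ transforms $\Ll_A$ into $-\D^2/\D x^2+q$, so the two operators have the same spectrum and the same discriminant. One iteration of the system $u'=v/A$, $v'=-\lambda Au$ shows that this discriminant equals
\[
2-\lambda T^2\langle A\rangle\langle A^{-1}\rangle+\mathcal O(\lambda^2).
\]
Comparing with $2\cos(T\Theta(\sqrt\lambda))$ gives $\tau_A=\Theta'(0)^{-2}=m(\Sigma)^{-2}$.
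\end{proof}

In the next three lemmata the function $A$ is fixed.

\begin{lemma}\label{lm:thin}
For fixed $N$, the pair of the Neumann Laplacian in $\Omega\setminus K$ converges as $\eps\to0$ to
\begin{equation}\label{pairN}
\Big(\bigcup_{i=1}^N\sigma(\Ll_{A_i}),\ \sum_{i=1}^N\langle A_i^{-1}\rangle^{-1}\Big).
\end{equation}
As $N\to\infty$, the pair \eqref{pairN} converges to $(\sigma(\Ll_A),\tau_A)$.
\end{lemma}

\begin{proof}
Rescaling $x'$ turns the form into $\int(\eps^{-2}|\nabla_{x'}u|^2+|\partial_{x_n}u|^2)\,\D x$ on the fixed channels corresponding to $\eps=1$. Their period cells are Lipschitz domains. Consider a sequence with bounded norms and energies as $\eps\to0$. A subsequence converges weakly in $H^1$ and strongly in $L_2$ to a function $u$ with $\nabla_{x'}u=0$. On each component of a channel, $u$ depends only on $x_n$, and the lower limit of the energies is at least $\int|\partial_{x_n}u|^2\,\D x$. Conversely, such functions are admissible, with energy independent of $\eps$.

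Hence the min-max values converge to those of the direct sum of the operators $\Ll_{A_i}$. The same argument applies to minimizers of \eqref{cell} with zero mean on each component. It gives
\[
\tau\to\frac1T\sum_i\min\Big\{\int_0^TA_i|U'|^2\,\D s:\ U(T)-U(0)=T\Big\}=\sum_i\langle A_i^{-1}\rangle^{-1}.
\]

As $N\to\infty$, convergence of Riemann sums gives $N\langle A\rangle A_i(s)/A(s+iT/N)\to1$ uniformly in $i$ and $s$. Shifting $A$ or multiplying it by a constant does not change the band functions of $\Ll_A$. By the min-max principle, the band functions of $\Ll_{A_i}$ therefore differ from those of $\Ll_A$ by factors tending uniformly to $1$. Likewise $N\langle A_i^{-1}\rangle^{-1}\to\tau_A$ uniformly in $i$.
\end{proof}

\begin{lemma}\label{lm:slot}
For fixed $N$ and $\eps$, the pair of the Neumann Laplacian in $\Omega\setminus K^\delta$ converges to that in $\Omega\setminus K$ as $\delta\to0$.
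\end{lemma}

\begin{proof}
For each $k$, the quasi-periodic form domains increase as $\delta\downarrow0$, and they lie in the form domain for $\Omega\setminus K$. It suffices to prove that their union is dense there. This gives the convergence of $\lambda_j(k)$ and, applied to $U-x_n$, the convergence of \eqref{cell}.

By truncating the modulus, we need only approximate bounded functions $u$. The function
\[
d(x)=\min_{i<N}|p(x')-\eps r_i(x_n)|+\dist(x_n,T\Z)
\]
is Lipschitz and periodic, and $|\{d<t\}\cap Y|\le Ct^2$. For small $\kappa>0$ let $\chi_\kappa=0$ where $d\le\kappa^2$, let $\chi_\kappa=1$ where $d\ge\kappa$, and let $\chi_\kappa=\log(d/\kappa^2)/\log(1/\kappa)$ in between. Then $\int_Y|\nabla\chi_\kappa|^2\,\D x\le C/\log(1/\kappa)$, so $\chi_\kappa u\to u$ in $H^1(Y\setminus K)$ as $\kappa\to0$. If $\delta<\kappa^2$, then $\chi_\kappa u$ vanishes near $K\setminus K^\delta$ and thus belongs to the form domain for $\Omega\setminus K^\delta$.
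\end{proof}

\begin{lemma}\label{lm:trap}
Fix $N$, $\eps$ and $\delta$. For small $h$, the components of $B^h$ and the coupling constant $a=h^{1/2}$ define a periodic array. As $h\to0$, its pair converges to that of the Neumann Laplacian in $\Omega\setminus K^\delta$.
\end{lemma}

\begin{proof}
For small $h$ the components of $B^h$ have disjoint closures, each contained in an open period cell. They are Lipschitz domains. Away from the rims, where $\dist(x_n,T\Z)=\delta$, this is clear. At a rim point $(x_0',s_0)$ with $s_0=\delta$, consider the functions $p-\eps r_i$ and $h(x_n-\delta)+\eps r_i-p$ that define the shell. By Euler's identity for $p$, both have derivative $h/2+o(1)$ near this point along the vector $\big((\eps r_i'(s_0)+h/2)\,x_0'/p(x_0'),\,1\big)$. So the shell is locally a Lipschitz epigraph. The other rims are treated in the same way.

Put $G^h=\Omega\setminus\overline{B^h}$. Fix $d_0>0$ smaller than all the differences $\eps(r_{i+1}-r_i)$. Let $\zeta(t)=(1-t/d_0)_+$ for $t>0$ and $\zeta(t)=0$ for $t\le0$. Let $\Phi^h$ keep $x_n$ fixed and move $x'$ radially according to
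\[
p\longmapsto p+h\varphi(x_n)\sum_{i<N}\zeta\big(p-\eps r_i(x_n)\big).
\]
This is a locally bi-Lipschitz bijection of $\Omega\setminus K^\delta$ onto $G^h$. It commutes with the shift by $Te_n$, and its differential is $I+\mathcal O(h)$. It therefore changes norms and Dirichlet integrals by factors $1+\mathcal O(h)$. Hence the Neumann eigenvalues $\mu_j^h(k)$ of $G^h$ and the infimum \eqref{cell} for $G^h$ converge to those for $\Omega\setminus K^\delta$. It remains to compare them with the corresponding quantities for the array.

Let $S=\partial B^h\cap Y$. Pulling back by $\Phi^h$ and using the trace theorem in the fixed channels, we get
\begin{equation}\label{trace}
\int_S|u_+|^2\,\D s\le C\|u\|^2_{H^1(G^h\cap Y)},
\end{equation}
with $C$ independent of $h$. Integration along the radial segments of length $\mathcal O(h)$ that cross the shells gives
\[
\|u\|^2_{L_2(B^h\cap Y)}\le Ch\int_S|u_-|^2\,\D s+Ch^2\|\nabla u\|^2_{L_2(B^h\cap Y)} .
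\]
Since $|u_-|^2\le2|u_+|^2+2|[u]|^2$ and $a=h^{1/2}$, it follows that
\begin{equation}\label{mass}
\|u\|^2_{L_2(B^h\cap Y)}\le Ch^{1/2}\big(\eta_Y[u]+\|u\|^2_{L_2(Y)}\big).
\end{equation}

Let $\lambda_j^h(k)$ be the eigenvalues for the array. We extend the eigenfunctions of $G^h$ by zero into the traps. By \eqref{trace} and the min-max principle,
\[
\lambda_j^h(k)\le\mu_j^h(k)+Ch^{1/2}\big(\mu_j^h(k)+1\big).
\]
In particular $\lambda_j^h(k)$ stays bounded. Next we restrict the span of the first $j$ eigenfunctions of the array to $G^h$. This does not increase the energy, and \eqref{mass} controls the loss of norm. For small $h$ we obtain
\[
\mu_j^h(k)\le\lambda_j^h(k)\Big(1-Ch^{1/2}\big(\lambda_j^h(k)+1\big)\Big)^{-1}.
\]
Thus $\lambda_j^h(k)-\mu_j^h(k)\to0$.

Restriction also shows that the infimum \eqref{cell} for the array is at least that for $G^h$. For the opposite estimate, take a minimizer for $\Omega\setminus K^\delta$, transport it to $G^h\cap Y$ by $\Phi^h$, and extend it by zero into the traps in $Y$. By \eqref{trace}, its energy changes by $\mathcal O(h^{1/2})$. Hence the conductances converge as well.
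\end{proof}

We can now prove Theorem~\ref{th2}. The implication (iii)$\Rightarrow$(ii) is trivial.

Assume (i). Fix $\eps_0>0$, and let $\mathcal P$ be the closure of the set of pairs $(\sigma(\A),\tau(\A))$ of periodic arrays with $\eps<\eps_0$. By Lemma~\ref{lm:trap}, $\mathcal P$ contains the pairs of all the sets $\Omega\setminus K^\delta$ with $\eps<\eps_0$. By Lemma~\ref{lm:slot} it then contains the pairs of the sets $\Omega\setminus K$. By Lemma~\ref{lm:thin} it contains every pair $(\sigma(\Ll_A),\tau_A)$, and by Lemma~\ref{lm:hill} it contains $(\Sigma,\tau)$. As $\eps_0$ was arbitrary, (iii) follows.

Finally, assume (ii). If $\tau=0$ or $\Sigma=[0,\infty)$, then (i) is evident. Otherwise $D_\Sigma$ is connected, and each of its compact subsets lies in $D_{\sigma(\A_j)}$ for large $j$. By Theorem~\ref{th1} and Lemma~\ref{lm:m}, for large $j$ the functions $M_j=M_{\sigma(\A_j)}$ are harmonic and satisfy
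\[
M_j(z)\ge|\Im z|,\qquad M_j(it)\le t\,\tau(\A_j)^{-1/2}\quad(t>0).
\]
By Harnack's inequality a subsequence converges locally uniformly in $D_\Sigma$. The limit is a harmonic majorant of $|\Im z|$ whose value at $it$ is at most $t\tau^{-1/2}$. Therefore $m(\Sigma)\le\tau^{-1/2}$, and the proof of Theorem~\ref{th2} is complete.

\begin{thebibliography}{99}

\bibitem{AGHH05} S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, H.~Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, Providence, 2005.

\bibitem{AGQ26} H.~Ammari, Y.~Gao, J.~Qiu, The Maxwell Bethe--Sommerfeld problem I. Thin-layer induction and results for planar TE modes, arXiv:2611.20188.

\bibitem{BLL13} J.~Behrndt, M.~Langer, V.~Lotoreichik, Schr\"odinger operators with $\delta$ and $\delta'$-potentials supported on hypersurfaces, \emph{Ann. Henri Poincar\'e} \textbf{14} (2013), 385--423.

\bibitem{CK06} D.~Chelkak, E.~Korotyaev, Spectral estimates for Schr\"odinger operator with periodic matrix potentials on the real line, arXiv:math/0508568.

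\bibitem{CT73} J.~M.~Combes, L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Commun. Math. Phys.} \textbf{34} (1973), 251--270.

\bibitem{DMS84} S.~Demko, W.~F.~Moss, P.~W.~Smith, Decay rates for inverses of band matrices, \emph{Math. Comp.} \textbf{43} (1984), 491--499.

\bibitem{EL20} B.~Eichinger, M.~Luki\'c, Stahl--Totik regularity for continuum Schr\"odinger operators, arXiv:2001.00875.

\bibitem{EY12} A.~Eremenko, P.~Yuditskii, Comb functions, \emph{Contemp. Math.} \textbf{578} (2012), 99--118.

\bibitem{EK15} P.~Exner, A.~Khrabustovskyi, On the spectrum of narrow Neumann waveguide with periodically distributed $\delta'$ traps, \emph{J. Phys. A} \textbf{48} (2015), 315301.

\bibitem{EK18} P.~Exner, A.~Khrabustovskyi, Gap control by singular Schr\"odinger operators in a periodically structured metamaterial, \emph{J. Math. Phys. Anal. Geom.} \textbf{14} (2018), 270--285.

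\bibitem{KK95} P.~Kargaev, E.~Korotyaev, Effective masses and conformal mappings, \emph{Commun. Math. Phys.} \textbf{169} (1995), 597--625.

\bibitem{K14} A.~Khrabustovskyi, Opening up and control of spectral gaps of the Laplacian in periodic domains, \emph{J. Math. Phys.} \textbf{55} (2014), 121502.

\bibitem{KM26} A.~Khrabustovskyi, A.~Muranova, Periodic discrete graphs with prescribed spectrum, arXiv:2606.06398.

\bibitem{Ku16} P.~Kuchment, An overview of periodic elliptic operators, \emph{Bull. Amer. Math. Soc.} \textbf{53} (2016), 343--414.

\bibitem{MO75} V.~A.~Marchenko, I.~V.~Ostrovskii, A characterization of the spectrum of Hill's operator, \emph{Math. USSR-Sb.} \textbf{26} (1975), 493--554.

\bibitem{M61} J.~Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} \textbf{14} (1961), 577--591.

\bibitem{P08} L.~Parnovski, Bethe--Sommerfeld conjecture, \emph{Ann. Henri Poincar\'e} \textbf{9} (2008), 457--508.

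\bibitem{R95} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{SGS13} D.~Sj\"oberg, M.~Gustafsson, R.~Seviour, A sum rule and physical bound for electromagnetic band gap structures, in \emph{Proc. 2013 Int. Conf. on Electromagnetics in Advanced Applications}, IEEE, 2013, 1236--1239.

\end{thebibliography}

\end{document}
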